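\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\lozenge}
\DeclareMathOperator{\lk}{lk}

\title{Bisimplices as Hypersurfaces in Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Hoda's theorem on the existence of
  \emph{bisimplices}, regular CW balls whose $1$-skeleta are complete
  bipartite graphs.  Divide the barycentric coordinates of a simplex
  into two groups.  We show that the points at which the two groups
  have the same second largest entry form a bisimplex, and that a
  linear projection embeds this set in Euclidean space as a
  star-shaped ball.  Neither discrete Morse theory nor the Poincar\'e
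  Conjecture is needed.  We then recover the contractibility of the
  flag bisimplicial completion of a quadric complex and the resulting
  compact $K(G,1)$ for a torsion-free quadric group $G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every complete graph is the $1$-skeleton of a simplex.  Beyond the
edge and the square, no convex polytope does the same for a complete
bipartite graph, since the graph of a $3$-dimensional face would be
planar and contain $K_{3,3}$.  Hoda \cite{Hoda:bisimplicial} showed
that suitable cells nonetheless exist among regular CW balls, and
called them \emph{bisimplices}.  Their cell posets are easy to write
down.  The difficulty is to show that the prescribed boundary of each
cell is a sphere.  In this paper we do so by describing a bisimplex
with a single equation.

Bisimplices were introduced for the study of \emph{quadric complexes}
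\cite{Hoda:quadric}, a class of square complexes of combinatorial
nonpositive curvature whose $1$-skeleta are the hereditary modular
graphs of Bandelt \cite{Bandelt}.  A quadric complex may contain
essential $2$-spheres, and bisimplices are the cells one attaches to
make it contractible.

\subsection{Summary of Results}

Let $S = A \sqcup B$ be a set divided into two parts.  Following Hoda,
we call a finite subset $T \subseteq S$ \emph{spanworthy} if it is
nonempty and
\[ |T \cap A| \le 1 \quad\Longleftrightarrow\quad |T \cap B| \le 1. \]
So $T$ is a singleton, or has one element in each part, or has at
least two elements in each part.  A \emph{bisimplex} is a regular CW
complex whose cell poset consists of the spanworthy subsets of a
spanworthy set, ordered by inclusion.  In particular, vertices and
edges are bisimplices.

Now let $|A| = m+1$ and $|B| = n+1$ with $m,n \ge 1$, and let
$\sigma \subset \R^S$ be the standard simplex.  For $z \in \R^S$, let
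$\alpha(z)$ be the second largest of the numbers $(z_a)_{a \in A}$,
counted with multiplicity, and let $\beta(z)$ be the second largest of
the numbers $(z_b)_{b \in B}$.  Our main result is an explicit form of
Hoda's existence theorem.

\begin{mainthm}[Section~\ref{sec:bisimplices}]
  \label{main:bisimplex}
  The set
  \[ \bs^{m,n} = \{ z \in \sigma : \alpha(z) = \beta(z) \} \]
  is a bisimplex, whose cells are its intersections with the faces of
  $\sigma$ spanned by the spanworthy subsets of $S$.  It has the
  following properties.
  \begin{itemize}
  \item It has just one maximal cell and is a ball of dimension $m+n$.
  \item Its $1$-skeleton is $K_{m+1,n+1}$.
  \item Each of its cells is a bisimplex whose boundary, once
    barycentrically subdivided, is a PL-triangulated sphere.
  \end{itemize}
\end{mainthm}

The proof in \cite{Hoda:bisimplicial}, which is the only earlier one
we know of, is an induction.  It builds an acyclic matching from five
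families of pairs, applies Forman's discrete Morse theory
\cite{Forman} to see that the boundary and its links are homotopy
spheres, and concludes with the Generalized Poincar\'e Conjecture.
These steps are organized around a general sphere recognition
criterion, which we neither use nor reprove.

Our proof consists of two observations.  First, $\alpha(z) = \beta(z)$
says exactly that the nonempty superlevel sets of $z$ are spanworthy,
so $\bs^{m,n}$ is the order complex of the poset of spanworthy sets.
Second, $\alpha - \beta$ grows at a constant rate when we raise the
$A$-coordinates and lower the $B$-coordinates uniformly, so its zero
set is the graph of a function on $\R^{m+n}$.  The would-be boundary
of the bisimplex is therefore the link of a point of $\R^{m+n}$.

Both steps have precedents in other settings.  Ardila and Klivans
\cite{Ardila} use level sets to identify the Bergman complex of a
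matroid with an order complex.  Jevti\'c, Timotijevi\'c and
\v{Z}ivaljevi\'c \cite{JTZ,JZ} realize Bier spheres as star-shaped
spheres compatible with the braid arrangement.  To our knowledge the
equation $\alpha = \beta$ for a bisimplex is new.

We also give complete proofs of Hoda's applications.  The \emph{flag
  bisimplicial completion} $\bs(\Gamma)$ of a bipartite graph $\Gamma$
has one bisimplex for each spanworthy complete bipartite subgraph.
The remaining terms are defined in Sections \ref{sec:completions} and
\ref{sec:quadric}.

\begin{mainthm}[Theorem~\ref{thm:collapsible}]
  \label{main:collapsible}
  If $\Gamma$ is a finite, connected, bi-dismantlable bipartite graph
  then $\bs(\Gamma)$ is collapsible.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:contractible}]
  \label{main:contractible}
  If $X$ is a nonempty quadric complex then $\bs(X^1)$ is
  contractible.
\end{mainthm}

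\begin{mainthm}[Theorem~\ref{thm:kgone}]
  \label{main:kgone}
  If $X$ is a compact connected locally quadric complex whose
  fundamental group $G$ is torsion-free, then the complex $X^+$,
  obtained by filling in the immersed boundaries of bisimplices, is a
  compact $K(G,1)$.
\end{mainthm}

For these three theorems the strategy is Hoda's.  In particular, we
collapse the same pairs of cells as he does when deleting a dominated
vertex.  We sort them into two products with a two-element chain,
which leaves no acyclicity to verify.

\subsection{Structure of the Paper}

Section~\ref{sec:posets} proves two standard facts about links and
cell posets.  Section~\ref{sec:bisimplices} proves
Theorem~\ref{main:bisimplex} from these facts alone.  In
Section~\ref{sec:completions} we collapse flag bisimplicial
completions, and in Section~\ref{sec:quadric} we turn to quadric
complexes and their fundamental groups.

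\section{Links and Cell Posets}
\label{sec:posets}

The empty space counts as a sphere of dimension $-1$.  As in
\cite{Hoda:bisimplicial}, a \emph{PL-triangulated sphere} is a
simplicial complex which is homeomorphic to a sphere and in which
every simplex has link homeomorphic to a sphere.  We write
$\tau * \rho$ for the join of two simplices.

\begin{lem}
  \label{lem:link}
  Let $K$ be a finite geometric simplicial complex in $\R^d$.  If the
  relative interior of a simplex $\tau$ of $K$ meets the interior of
  $|K|$, then $\lk \tau$ is homeomorphic to a sphere of dimension
  $d - \dim\tau - 1$.
\end{lem}
\begin{proof}
  Place the origin in both interiors and let $U$ be the linear span of
  $\tau$.  Let $\rho$ be a simplex of $\lk\tau$, possibly empty.  Its
  vertices $v_1, \ldots, v_k$ are linearly independent modulo $U$, and
  near the origin the open simplex $\tau * \rho$ coincides with the
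  cone $U + \R_{>0} v_1 + \cdots + \R_{>0} v_k$.  Near the origin
  these open simplices partition $\R^d$, so the cones partition all of
  $\R^d$.  Hence passing to $\R^d/U$ and normalizing gives a
  continuous bijection from the compact space $\lk\tau$ to the unit
  sphere of $\R^d/U$.
\end{proof}

The \emph{order complex} $\Delta_P$ of a poset $P$ has a simplex for
each nonempty finite chain.  We write $P_{<x}$ and $P_{\le x}$ for the
sets of elements strictly and weakly below $x$.  The \emph{cell poset}
of a regular CW complex is its set of closed cells under inclusion.
It determines the complex, since its order complex is the barycentric
subdivision.

\begin{lem}[{Bj\"orner \cite[Proposition~3.1]{Bjorner}}]
  \label{lem:cells}
  Suppose that, for each $x \in P$, the complex $\Delta_{P_{<x}}$ is
  finite and homeomorphic to a sphere.  Then the subspaces
  $\Delta_{P_{\le x}}$ are the closed cells of a regular CW structure
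  on $\Delta_P$ with cell poset $P$.
\end{lem}
\begin{proof}
  The complex $\Delta_{P_{\le x}}$ is the cone on $\Delta_{P_{<x}}$,
  so it is a ball.  Its interior consists of the open simplices with
  greatest vertex $x$, so these interiors partition $\Delta_P$.  Its
  boundary is the union of the lower dimensional balls
  $\Delta_{P_{\le y}}$ with $y < x$.
\end{proof}

\section{Bisimplices}
\label{sec:bisimplices}

Let $S = A \sqcup B$ with $|A| = m+1 \ge 2$ and $|B| = n+1 \ge 2$.
Let $P$ be the poset of spanworthy subsets of $S$.  Put
\[ E = \Bigl\{ z \in \R^S : \sum_{s \in S} z_s = 1 \Bigr\}, \qquad
  H = \{ z \in E : \alpha(z) = \beta(z) \}. \]
The simplex $\sigma$ consists of the points of $E$ with nonnegative
coordinates.  For nonempty $T \subseteq S$, let
$\widehat T = \mathbf{1}_T/|T|$ be the barycenter of the face spanned
by $T$.  Placing the vertex $T$ at $\widehat T$ makes $\Delta_P$ a
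subcomplex of the barycentric subdivision of $\sigma$.

\begin{lem}
  \label{lem:equation}
  We have $\Delta_P = H \cap \sigma$.
\end{lem}
\begin{proof}
  Let $z \in \sigma$ and let $L_t = \{ s \in S : z_s > t \}$.  The
  identity $z = \int_0^\infty \mathbf{1}_{L_t}\,dt$ writes $z$ as a
  positive combination of the barycenters of the nonempty sets $L_t$
  with $t \ge 0$.  These sets form a chain, and so they are the
  vertices of the open simplex of the subdivision that contains $z$.
  Thus $z \in \Delta_P$ if and only if all of them are spanworthy.
  But
  \[ |L_t \cap A| \le 1 \iff \alpha(z) \le t, \qquad
    |L_t \cap B| \le 1 \iff \beta(z) \le t. \]
  As $\alpha(z)$ and $\beta(z)$ are nonnegative, the two conditions
  agree for every $t \ge 0$ precisely when $\alpha(z) = \beta(z)$.
\end{proof}

Let $e = \widehat A - \widehat B$.  This vector is parallel to $E$, so
we have an affine projection
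$\pi \colon E \to E/\R e \cong \R^{m+n}$.

\begin{lem}
  \label{lem:graph}
  The restriction $\pi|_H \colon H \to \R^{m+n}$ is a homeomorphism.
\end{lem}
\begin{proof}
  Adding $te$ to $z$ adds $t/|A|$ to each $A$-coordinate and subtracts
  $t/|B|$ from each $B$-coordinate.  Therefore
  \[ (\alpha - \beta)(z + te) = (\alpha - \beta)(z)
    + t\Bigl(\frac{1}{|A|} + \frac{1}{|B|}\Bigr). \]
  So $z + te \in H$ for exactly one $t$, and this $t$ depends
  continuously on $z$.
\end{proof}

\begin{thm}
  \label{thm:sphere}
  The order complex $\Sigma$ of the poset of spanworthy proper subsets
  of $S$ is a PL-triangulated sphere of dimension $m+n-1$.
\end{thm}
\begin{proof}
  Since $S$ is the greatest element of $P$, the complex $\Delta_P$ is
  the cone on $\Sigma$ with apex $\widehat S$.  The apex is interior
  to $\sigma$, so by Lemma~\ref{lem:equation} the cone is a
  neighborhood of $\widehat S$ in $H$.  By Lemma~\ref{lem:graph}, the
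  affine map $\pi$ embeds $\Delta_P$ in $\R^{m+n}$ as a geometric
  simplicial complex with $\pi(\widehat S)$ in its interior.  Thus
  Lemma~\ref{lem:link} applies to every simplex of $\Delta_P$
  containing $\widehat S$.  The link of $\widehat S$ is $\Sigma$.  For
  a simplex $\rho$ of $\Sigma$, the link of $\widehat S * \rho$ is the
  link of $\rho$ in $\Sigma$.  So all of these are spheres, and
  $\Sigma$ has dimension $m+n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bisimplex}]
  Let $T \in P$.  If $|T|$ is $1$ or $2$ then $\Delta_{P_{<T}}$ is
  empty or a pair of points, respectively.  Otherwise
  Theorem~\ref{thm:sphere}, applied to $T$, shows that it is a
  PL-triangulated sphere of dimension $|T|-3$.  By Lemmas
  \ref{lem:cells} and \ref{lem:equation}, the space
  $\bs^{m,n} = \Delta_P$ is a regular CW complex with cell poset $P$.
  The cell of $T$ is $\Delta_{P_{\le T}}$, which is the part of
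  $\Delta_P$ lying in the face of $\sigma$ spanned by $T$, and is the
  bisimplex on $T$.  The only maximal cell is that of $S$, and it has
  dimension $m+n$.  The cells of dimension at most $1$ are the
  singletons and the pairs $\{a,b\}$ with $a \in A$ and $b \in B$, and
  these form $K_{m+1,n+1}$.
\end{proof}

\begin{rmk}
  Links are PL invariants \cite[Chapter~2]{Rourke}, and we have
  exhibited $\Sigma$ as the link of a point of $\R^{m+n}$.  So
  $\Sigma$ is even PL homeomorphic to the boundary of a simplex.
\end{rmk}

\begin{rmk}
  For $m = n = 1$ we may take
  $\pi(z) = (z_{a_1} - z_{a_0}, z_{b_1} - z_{b_0})$.  The image of
  $\bs^{1,1}$ is then the square $|x| + |y| \le 1$, with the vertices
  of $A$ on one axis and those of $B$ on the other.
\end{rmk}

\section{Flag Bisimplicial Completions}
\label{sec:completions}

Let $\Gamma$ be a simple bipartite graph with parts $A$ and $B$.  Let
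$P_\Gamma$ be the poset of spanworthy sets $T$ of vertices such that
all of $T \cap A$ is adjacent to all of $T \cap B$.  By
Theorem~\ref{thm:sphere} and Lemma~\ref{lem:cells}, this is the cell
poset of a regular CW complex $\bs(\Gamma)$ with $1$-skeleton
$\Gamma$.  We identify each cell with its vertex set.

In a \emph{flag bisimplicial complex} in the sense of
\cite{Hoda:bisimplicial}, all cells are bisimplices and each
spanworthy complete bipartite subgraph spans exactly one cell.  If
such a complex has $1$-skeleton $\Gamma$ then its cell poset is
$P_\Gamma$.  So $\bs(\Gamma)$ is the only such complex, and it is
Hoda's \emph{flag bisimplicial completion} of $\Gamma$.

When a cell of a regular CW complex is properly contained in just one
other cell, removing both is an \emph{elementary collapse}.  A complex
is \emph{collapsible} if elementary collapses reduce it to a point.

\begin{lem}
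  \label{lem:product}
  Let $R$ be an upward closed set of cells in a finite regular CW
  complex $Y$.  If $R$ is isomorphic to a product poset
  $Q \times \{0<1\}$ then $Y$ collapses onto the subcomplex of cells
  outside $R$.
\end{lem}
\begin{proof}
  If $q$ is maximal in $Q$ then $(q,1)$ is the only cell properly
  containing $(q,0)$.  Remove these two cells and repeat with
  $Q \setminus \{q\}$.
\end{proof}

Let $N(v)$ be the set of neighbors of $v$.  A vertex $v$ is
\emph{dominated} by a vertex $u \ne v$ if $N(v) \subseteq N(u)$.

\begin{lem}
  \label{lem:dominated}
  Let $\Gamma$ be finite and let $v$ be a dominated vertex with
  $N(v) \ne \emptyset$.  Then $\bs(\Gamma)$ collapses onto
  $\bs(\Gamma - v)$.
\end{lem}
\begin{proof}
  Let $u$ dominate $v$ and say $u,v \in A$.  We must remove the cells
  containing $v$.  Those which also contain a vertex of
  $A \setminus \{u,v\}$ form an upward closed set $R$.  A cell in $R$
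  has at least two vertices in $A \setminus \{u\}$, hence at least two
  in $B$, and the latter all lie in $N(v) \subseteq N(u)$.  So adding
  or deleting $u$ gives another cell in $R$.  Thus $R$ is a product
  with $\{0<1\}$, and Lemma~\ref{lem:product} removes it.

  The cells containing $v$ that remain are
  \[ \{v\} \cup C \quad (|C| \le 1) \qquad\text{and}\qquad
    \{u,v\} \cup C \quad (|C| \ge 2), \]
  where $C \subseteq N(v)$.  They are upward closed in the remaining
  complex, and their poset is that of all subsets of $N(v)$.  As
  $N(v) \ne \emptyset$, this is again a product with $\{0<1\}$, and
  Lemma~\ref{lem:product} removes it too.
\end{proof}

A finite bipartite graph is \emph{bi-dismantlable} if deleting
dominated vertices one at a time turns it into a nonempty connected
complete bipartite graph.  An isolated vertex is vacuously dominated,
so the next theorem needs a connectivity hypothesis, which is implicit
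in \cite{Hoda:bisimplicial}.

\begin{thm}
  \label{thm:collapsible}
  If $\Gamma$ is finite, connected and bi-dismantlable then
  $\bs(\Gamma)$ is collapsible.
\end{thm}
\begin{proof}
  In a complete bipartite graph any two vertices of the same part
  dominate each other, so we may continue the deletions until only an
  edge or a vertex is left.  Each deletion preserves connectivity,
  since paths can be rerouted through the dominating vertex.  So each
  deleted vertex has a neighbor, and Lemma~\ref{lem:dominated} applies
  at every step.
\end{proof}

\section{Asphericity of Quadric Completions}
\label{sec:quadric}

For the definition of a \emph{locally quadric} square complex see
\cite{Hoda:quadric}.  As in \cite{Hoda:bisimplicial}, we take these
complexes to be locally finite.  The simply connected ones are called
\emph{quadric}, and the universal cover of a connected locally quadric
complex is quadric.  We use two published facts, both of which are
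also used in \cite{Hoda:bisimplicial}.

\begin{thm}[Hoda \cite{Hoda:quadric}]
  \label{thm:hoda}
  The $1$-skeleton of a quadric complex is a simple graph whose
  isometrically embedded cycles all have length $4$.  Taking
  boundaries gives a bijection from the squares of the complex to the
  embedded $4$-cycles of this graph.
\end{thm}

\begin{thm}[{Bandelt \cite[Theorem~1]{Bandelt}}]
  \label{thm:bandelt}
  In a connected graph whose isometrically embedded cycles all have
  length $4$, any three vertices have a \emph{median}, that is, a
  vertex lying on a geodesic between each two of them.
\end{thm}

Let $X$ be a quadric complex with a base vertex $o$, and let $V_r$ be
the set of vertices at distance $r$ from $o$.  The median of $o$ and
the ends of an edge is one of these ends, so no edge has both ends in
the same $V_r$.  Thus $X^1$ is bipartite and, by
Theorem~\ref{thm:hoda}, $X$ is the $2$-skeleton of $\bs(X^1)$.

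The next lemma is known in metric graph theory \cite{Bandelt,BDS}.  We
include its proof.

\begin{lem}
  \label{lem:common}
  Let $v \in V_r$ with $r \ge 2$.  The vertices of any nonempty set
  $D \subseteq N(v) \cap V_{r-1}$ have a common neighbor in $V_{r-2}$.
\end{lem}
\begin{proof}
  We use induction on $|D|$, the case $|D| = 1$ being clear.  If
  $D = \{x,y\}$ then $x$ and $y$ are at distance $2$ and equidistant
  from $o$, so a median of $o,x,y$ is as required.  If $|D| \ge 3$,
  choose distinct $x_1,x_2,x_3 \in D$ and a common neighbor
  $u_i \in V_{r-2}$ of each $D \setminus \{x_i\}$.  If no $u_i$ were
  adjacent to $x_i$ then $x_1 u_2 x_3 u_1 x_2 u_3$ would be a
  chordless $6$-cycle.  In a bipartite graph such a cycle is
  isometrically embedded, contrary to Theorem~\ref{thm:hoda}.  So some
  $u_i$ is adjacent to all of $D$.
\end{proof}

\begin{thm}
  \label{thm:contractible}
  If $X$ is a nonempty quadric complex then $\bs(X^1)$ is
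  contractible.
\end{thm}
\begin{proof}
  Let $\Gamma_r$ be the finite subgraph induced on
  $V_0 \cup \cdots \cup V_r$.  Let $r \ge 2$.  The neighbors in
  $\Gamma_r$ of a vertex $v \in V_r$ form a nonempty subset of
  $V_{r-1}$.  By Lemma~\ref{lem:common}, $v$ is dominated in
  $\Gamma_r$ by a vertex of $V_{r-2}$, and this remains so as other
  vertices of $V_r$ are deleted.  Hence, by Lemma~\ref{lem:dominated},
  $\bs(\Gamma_r)$ collapses onto $\bs(\Gamma_{r-1})$.  Since
  $\bs(\Gamma_1) = \Gamma_1$ is a tree, every $\bs(\Gamma_r)$ is
  contractible.  The CW complex $\bs(X^1)$ is their increasing union,
  so it is contractible as well.
\end{proof}

\subsection{Compact Classifying Spaces}

Let $X$ be a compact connected locally quadric complex.  Hoda's
complex $X^+$ has $2$-skeleton $X$.  For $k \ge 3$, its $k$-skeleton
is formed by attaching one copy of $\bs^{m,n}$ for each isomorphism
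class of combinatorial immersions
$\partial\bs^{m,n} \to (X^+)^{k-1}$ with $m+n = k$.

\begin{thm}
  \label{thm:kgone}
  If $G = \pi_1(X)$ is torsion-free then $X^+$ is a compact $K(G,1)$.
\end{thm}
\begin{proof}
  The group $G$ acts on $Y = \bs(\widetilde X^1)$, which is
  contractible by Theorem~\ref{thm:contractible}.  The stabilizer of a
  cell acts freely on the finite vertex set of that cell, so it is
  finite and hence trivial.  There are finitely many orbits of
  vertices, and each vertex lies in finitely many cells.  Thus
  $G \backslash Y$ is a compact $K(G,1)$ with $2$-skeleton $X$.

  It remains to identify $G \backslash Y$ with $X^+$.  Suppose that
  their $(k-1)$-skeleta agree, where $k \ge 3$, and let $m+n = k$.  As
  $\partial\bs^{m,n}$ is simply connected, an immersion of it into
  this skeleton lifts to $Y^{k-1}$, uniquely up to the action of $G$.
  The lift is injective on vertices, because $K_{m+1,n+1}$ has
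  diameter $2$ and $Y^1$ is simple.  Cells of $Y$ are determined by
  their vertices, so the lift is an isomorphism onto the boundary of a
  unique $k$-cell.  Conversely, the boundary of each $k$-cell of $Y$
  immerses in $G \backslash Y^{k-1}$.  So the isomorphism classes of
  immersions correspond to the orbits of $k$-cells, and the
  $k$-skeleta agree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ardila}
F.~Ardila and C.~J. Klivans.
\newblock The Bergman complex of a matroid and phylogenetic trees.
\newblock {\em J. Combin. Theory Ser. B}, 96:38--49, 2006.

\bibitem{Bandelt}
H.-J. Bandelt.
\newblock Hereditary modular graphs.
\newblock {\em Combinatorica}, 8(2):149--157, 1988.

\bibitem{BDS}
H.-J. Bandelt, A.~D\"ahlmann, and H.~Sch\"utte.
\newblock Absolute retracts of bipartite graphs.
\newblock {\em Discrete Appl. Math.}, 16:191--215, 1987.

\bibitem{Bjorner}
A.~Bj\"orner.
\newblock Posets, regular CW complexes and Bruhat order.
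\newblock {\em European J. Combin.}, 5:7--16, 1984.

\bibitem{Forman}
R.~Forman.
\newblock Morse theory for cell complexes.
\newblock {\em Adv. Math.}, 134:90--145, 1998.

\bibitem{Hoda:bisimplicial}
N.~Hoda.
\newblock Bisimplicial complexes and asphericity.
\newblock arXiv:1804.04630, 2018.

\bibitem{Hoda:quadric}
N.~Hoda.
\newblock Quadric complexes.
\newblock {\em Michigan Math. J.}, 69:241--271, 2020.
\newblock arXiv:1711.05844.

\bibitem{JTZ}
F.~D. Jevti\'c, M.~Timotijevi\'c, and R.~T. \v{Z}ivaljevi\'c.
\newblock Polytopal Bier spheres and Kantorovich--Rubinstein polytopes
of weighted cycles.
\newblock {\em Discrete Comput. Geom.}, 65:1275--1286, 2021.

\bibitem{JZ}
F.~D. Jevti\'c and R.~T. \v{Z}ivaljevi\'c.
\newblock Bier spheres of extremal volume and generalized permutohedra.
\newblock arXiv:2108.00618, 2021.

\bibitem{Rourke}
C.~P. Rourke and B.~J. Sanderson.
\newblock {\em Introduction to Piecewise-Linear Topology}.
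\newblock Springer, 1972.

\end{thebibliography}

\end{document}
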